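\documentclass[oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\zz}{\mathbb Z}
\newcommand{\aaa}{\mathbb A}
\newcommand{\oo}{\mathbb O}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\reg}{{\mathrm{reg}}}
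\newcommand{\sst}{{\mathrm{ss}}}

\title{The Class Formula for $F_4$, $E_6$, Spin Groups\\ and Projective Symplectic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the class of the classifying stack of a simple algebraic group $G$ in the Grothendieck ring of stacks, over an algebraically closed field of characteristic zero. We prove that it is inverse to the class of $G$ for the simply connected groups $F_4$, $E_6$ and $\Spin_n$ with $n\leq14$. In particular, this holds for all simply connected groups of rank at most six. We prove the same formula for $\PSp_n$ and $\SL_n/\mu_2$ if $8\nmid n$, and for $\SL_n/\mu_3$ if $9\nmid n$.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic zero.

Let $K$ be the Grothendieck ring of algebraic stacks over $k$, and let $q$ be the class of the affine line. By a theorem of Ekedahl \cite{Ek1}, $K$ is obtained from the Grothendieck ring of varieties by inverting $q$ and all $q^n-1$. It contains the subring
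$$\Lambda=\zz\big[q,\ q^{-1},\ (q^n-1)^{-1}\mid n\geq1\big]\,.$$

\subsubsection{The class formula}

Let $G$ be a connected reductive group. Its class $[G]$ is a unit of $\Lambda$, and $\Spec k\to BG$ is a $G$-torsor. This suggests the {\em class formula}
$$[BG]=[G]^{-1}\,.$$
The formula is true for special groups, such as $\GL_n$, $\SL_n$ and $\Sp_n$, whose torsors are Zariski locally trivial. For other groups, the class of a torsor need not be the product of the classes of base and fibre \cite{Ek2}. This is why Behrend and Dhillon \cite{BD} impose that relation when they study the stack of $G$-bundles on a curve.

It is an open problem to decide which simple groups satisfy the class formula in $K$ itself. The non-special simple groups for which we know of a published proof are
\begin{enumerate}
\item $\PGL_2$ and $\PGL_3$ (Bergh \cite{Be}),
\item $\SO_n$ (Dhillon and Young \cite{DY} for odd $n$, Talpo and Vistoli \cite{TV} in general),
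\item $G_2$, $\Spin_7$ and $\Spin_8$ (Pirisi and Talpo \cite{PT}).
\end{enumerate}
The formula is not expected to hold universally. Pirisi and Talpo conjecture that it fails for $\Spin_n$ with $n\geq15$, and Scavia \cite{Sc} has shown that it fails for some tori over non-closed fields.

\subsubsection{Example}

The shape of our argument can be seen in the known case of $G_2$. The $7$-dimensional representation consists of the origin, the non-zero isotropic vectors, and the anisotropic vectors. Dividing by $G_2$, we get
$$q^7[BG_2]=[BG_2]+q^{-5}[B\SL_2]+(q-1)[B(\SL_3\rtimes\zz_2)]\,.$$
The last group gives rise to special unitary groups, and its classifying stack has class $(q^2-1)^{-1}(q^6-1)^{-1}$. As $q^7-1$ is invertible, we can solve for
$$[BG_2]=\frac{1}{q^6(q^2-1)(q^6-1)}\,.$$

For larger groups such a list of orbits becomes unmanageable, but it is also unnecessary. If $[BG]$ lies in $\Lambda$ at all, then counting points forces the class formula. So we may calculate modulo $\Lambda$. The punctured null cone of any representation is governed by proper Levi subgroups, and by induction it drops out. What remains are the stabilizers of the semi-stable vectors. These are disconnected, and most of our work goes into controlling them.

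\subsubsection{Results}

\begin{introthm}[Simply connected groups]\label{thmA}
The class formula holds for $\Spin_n$ with $3\leq n\leq14$, for $F_4$, and for the simply connected group $E_6$. Hence it holds for every simply connected semi-simple group of rank at most $6$.
\end{introthm}

The hardest case is $F_4$. It leads to $\Spin_8\rtimes S_3$, and from there to special unitary groups of non-split algebras of degree $3$. We show that the Brauer class enters their classes only through one idempotent in a relative Grothendieck ring, and we integrate this idempotent by a toric calculation.

\begin{introthm}[Central quotients]\label{thmB}
Let $r$ divide $n$, and let $d$ be the largest divisor of $n$ all of whose prime factors divide $r$. If the class formula holds for $\SL_c/\mu_{\gcd(c,r)}$ for every divisor $c$ of $d$, then it holds for $\SL_n/\mu_r$.

Moreover, the class formula holds for
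\begin{enumerate}
\item $\SL_n/\mu_2$ and $\PSp_n=\Sp_n/\mu_2$, if $n$ is even and $8\nmid n$,
\item $\SL_n/\mu_3$, if $3\mid n$ and $9\nmid n$.
\end{enumerate}
\end{introthm}

The proof replaces a classifying stack by the inertia stack of a gerbe over it. The two have the same class, because the automorphism groups of the gerbe are unit groups of algebras.

\subsubsection{Discussion}

These results fall short of a complete solution. Among simply connected simple groups they leave open exactly $E_7$, $E_8$ and $\Spin_n$ for $n\geq15$. In particular, we do not decide the conjecture of Pirisi and Talpo. We prove the formula for all spin groups below the range of their conjecture.

Stratifying a representation is the method of \cite{Be,DY,TV,PT}, and was used earlier for Chow rings \cite{MV}. The recursion of Section~\ref{secnull} is that of Kirwan \cite{Ki}. The open orbits in spin representations play the same role for us as in the work of Rost and Garibaldi on cohomological invariants \cite{Ga}. Classes of quasi-split tori as in Lemma~\ref{monomial} were studied by R\"okaeus \cite{Ro}, and Lemma~\ref{norm} is a relative form of Ekedahl's symmetric square \cite{Ek1}. The idempotent of Section~\ref{secunitary} expresses the relation for products of Severi--Brauer varieties which Koll\'ar used for conics \cite{Ko}. The use of inertia stacks whose fibres are unit groups of algebras as a motivic form of Burnside's lemma, which underlies Lemma~\ref{burnside}, appears in the work of Behrend and Ronagh \cite{BR}.

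\section{Relative Grothendieck rings}

\subsection{Conventions}

Stacks are of finite type over $k$ and have affine stabilizers. Groups are linear algebraic groups. Quotient stacks are written $Z/H$, and square brackets always denote classes.

For a stack $X$, the group $K(X)$ is generated by the morphisms $Y\to X$. The relations are the scissor relations, and $[E]=[\aaa^r\times Y]$ for every vector bundle $E\to Y$ of rank $r$. The fibre product makes $K(X)$ an algebra over $K=K(\Spec k)$. Pullback and composition satisfy the projection formula. We usually omit pullbacks from the notation, and we write $\int:K(X)\to K$ for the map which forgets the morphism to $X$.

The following standard facts hold relative to any base.
\begin{enumerate}
\item[(F1)] A $\GL_n$-torsor over $Y$ has class $[\GL_n][Y]$. A torsor under a vector bundle of rank $r$ has class $q^r[Y]$.
\item[(F2)] If $P=U\rtimes L$ acts on $Z$ and $U$ is unipotent, then $[Z/L]=q^{\dim U}[Z/P]$.
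\item[(F3)] If $H'$ is the kernel of a surjection $H\to\Gm$, then $[BH']=(q-1)[BH]$.
\item[(F4)] If $Z\to Z'$ is a bijective morphism of $H$-varieties, then $[Z/H]=[Z'/H]$.
\end{enumerate}
For (F1) see \cite{Ek1}. It implies (F3), and also (F2), by the lower central series of $U$. The morphism in (F4) is an isomorphism over an invariant dense open subset, because the characteristic is zero, so (F4) follows by noetherian induction.

\begin{defn}
A group $H$ is {\bf Tate} if $[BH]\in\Lambda$.
\end{defn}

Special groups are Tate, and so are products of Tate groups. By (F3), a connected reductive group is Tate if and only if its derived group is.

\begin{lem}\label{count}
A connected reductive group $G$ is Tate if and only if it satisfies the class formula.
\end{lem}
\begin{proof}
By the Bruhat decomposition, $[G]=g(q)$ is a unit of $\Lambda$, where $g$ is the polynomial counting the points of the split form of $G$. This proves one direction.

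Suppose that $[BG]=f(q)\in\Lambda$, and embed $G$ in $\GL_n$. Then $[\GL_n/G]=f(q)[\GL_n]$. Clearing denominators gives an identity in the Grothendieck ring of varieties. It involves finitely many varieties and morphisms, so it specializes to arbitrarily large finite fields $F$ over which $G$ is split. By Lang's theorem, $\#(\GL_n/G)(F)=\#\GL_n(F)/g(\#F)$. Hence $fg=1$.
\end{proof}

\subsection{Finite \'etale covers}

For a finite group $\pi$, let $\A(\pi)\subset K(B\pi)$ be the $\Lambda$-span of the classes $[B\pi']$, for subgroups $\pi'\subset\pi$. These are the classes of the transitive $\pi$-sets, so $\A(\pi)$ is a subring. Restriction and induction preserve these subrings.

We have $[B\mu_n]=1$ by (F3). Stratifying the reflection representation of $S_3$ gives $(q^2-1)[BS_3]=(q^2-q)+(q-1)$, so $[BS_3]=1$. Therefore
\begin{equation}\label{intA}
\textstyle\int\A(\pi)\subset\Lambda\qquad\text{for every subgroup }\pi\subset S_3\times\zz_2\,.
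\end{equation}

\subsubsection{Monomial representations}

For a finite $\pi$-set $X$, put $\tau_X=[\Gm^X/\pi]\in K(B\pi)$. We write $\pi_{X'}$ for the stabilizer of a subset $X'\subset X$.

\begin{lem}\label{monomial}
The class $\tau_X$ is a unit of $\A(\pi)$. Let $H\to\pi$ be a surjection, and let $H$ act linearly on $k^X$, permuting the coordinate lines as $\pi$ does. Then for every $H$-variety $Z$ we have
$$[(Z\times\Gm^X)/H]=\tau_X\,[Z/H]\quad\text{in }K(B\pi)\,.$$
\end{lem}
\begin{proof}
Decomposing $k^X$ into coordinate tori gives
$$q^{|X|}[Z/H]=\sum_{X'}\Ind_{\pi_{X'}}^\pi[(Z\times\Gm^{X'})/H_{X'}]\,,$$
where $X'$ runs over the subsets of $X$ modulo $\pi$, and $H_{X'}$ is the preimage of $\pi_{X'}$. The case where $Z$ is a point and $H=\pi$ reads $q^{|X|}=\sum\Ind\tau_{X'}$. By induction on $|X|$ we obtain $\tau_X\in\A(\pi)$, as well as the displayed formula.

Put $\sigma_X=[B(\Gm^X\rtimes\pi)]$. The formula for $H=\Gm^X\rtimes\pi$ says that $\tau_X\sigma_X=1$. The decomposition for this $H$ reads
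$$(q^{|X|}-1)\,\sigma_X=\sum_{X'\neq\varnothing}\Ind_{\pi_{X'}}^\pi\sigma_{X\setminus X'}\,,$$
so $\sigma_X\in\A(\pi)$, again by induction.
\end{proof}

\subsubsection{The norm}

Let $X'\to X$ be an \'etale double cover of stacks. We denote its involution on $K(X')$ by $x\mapsto\bar x$, and composition with the cover by $\Tr:K(X')\to K(X)$. Put $\kappa=\Tr(1)$, so that $\kappa^2=2\kappa$.

\begin{lem}\label{norm}
Weil restriction induces a multiplicative map $N:K(X')\to K(X)$, compatible with base change, such that $N(1)=1$, $N(q)=q^2$ and
$$N(x+y)=N(x)+N(y)+\Tr(x\bar y)\,.$$
It maps $\Lambda$ into $\Lambda[\kappa]$. In particular, if $G$ is Tate, so is $G\wr\zz_2$.
\end{lem}
\begin{proof}
The rule $(x,a)+(y,b)=(x+y,\,a+b+\Tr(x\bar y))$ makes $K(X')\times K(X)$ an abelian group. Send a stack $Y$ over $X'$ to the pair formed by its class and the class of its Weil restriction. This respects scissor relations. It respects the bundle relations because the Weil restriction of a vector bundle of rank $r$ is a vector bundle of rank $2r$. So $N$ is well defined.

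For classes of stacks, $N(x)$ pulls back to $x\bar x$, and $N(xy)=N(x)N(y)$. These identities extend to all classes, as both sides obey the same addition law in each variable. We have
$$N\big((q^n-1)x\big)=(q^{2n}-1)N(x)-(q^n-1)\Tr(x\bar x)\,,$$
which lets us remove the denominators of an element of $\Lambda$ one at a time. Thus $N(\Lambda)\subset\Lambda[\kappa]$. Finally, for the cover $\Spec k\to B\zz_2$ we have $N[BG]=[B(G\wr\zz_2)]$.
\end{proof}

\subsection{Cyclic extensions}

If $G$ is semi-simple, we choose a pinning and let $\Out(G)$ act on $G$ by pinned automorphisms.

\begin{lem}\label{cyclic}
Suppose that $G=H^\circ$ is semi-simple and that $H/G$ is cyclic. Let $\pi$ be the image of $H$ in $\Out(G)$. Then $[BH]=[B(G\rtimes\pi)]$.
\end{lem}
\begin{proof}
First let $\mu$ be a central subgroup of order $m$ of any group $\tilde H$, and let $\chi$ be a character of $\tilde H$ which is injective on $\mu$. Then $g\mapsto(\bar g,\chi(g))$ identifies $\tilde H$ with the kernel of the character $(\bar g,t)\mapsto t^m\chi(g)^{-m}$ of $(\tilde H/\mu)\times\Gm$. By (F3), we get $[B\tilde H]=[B(\tilde H/\mu)]$.

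Now lift a generator of $H/G$ to an element $h$ which preserves the pinning, and let $n=|H/G|$. Then $h^n$ is central in $G$, so $h$ has finite order. Put $\tilde H=G\rtimes\langle h\rangle$. The kernels of the surjections $\tilde H\to H$ and $\tilde H\to G\rtimes\pi$ are central, and a faithful character of $\langle h\rangle$ is injective on both.
\end{proof}

\section{The null cone}\label{secnull}

\subsubsection{The instability stratification}

Let $H$ be a reductive group, possibly disconnected, and $V$ a representation. Let $\chi$ be a rational character of $H^\circ$ which is invariant under $H$. A vector lies in $V^\sst$ if some $H^\circ$-semi-invariant, whose weight is a positive multiple of $\chi$, does not vanish at it.

We recall the stratification of Kempf, Hesselink and Kirwan \cite{He,Ki}, in the form given in \cite{Ho}. Choose an $H$-invariant rational norm on cocharacters. Then $V\setminus V^\sst$ is a finite disjoint union of locally closed subvarieties
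$$S_\lambda\cong H^\circ\times_{P_\lambda}p_\lambda^{-1}(Z_\lambda)\,,$$
indexed by certain conjugacy classes of primitive cocharacters $\lambda$ with $\langle\chi,\lambda\rangle<0$. Here $P_\lambda$ is the parabolic subgroup of $\lambda$, and $p_\lambda$ projects the sum of the non-negative weight spaces onto $V^\lambda$. The set $Z_\lambda\subset V^\lambda$ is the semi-stable locus for the centralizer of $\lambda$, with respect to the component of $\chi$ orthogonal to $\lambda$.

The group $H$ permutes the strata, and the stabilizer of $S_\lambda$ is $H^\circ Z_H(\lambda)$. By (F1) and (F2) we obtain, for certain integers $m_\lambda$,
\begin{equation}\label{kempf}
[V^\sst/H]=q^{\dim V}[BH]-\sum_{\lambda\bmod H}q^{m_\lambda}[Z_\lambda/Z_H(\lambda)]\quad\text{in }K(BH)\,.
\end{equation}

\begin{prop}\label{recursion}
In $K(BH)$, the class $[V^\sst/H]$ is a $\Lambda$-linear combination of classes $[BZ_H(S)]$, for tori $S\subset H$. The class $[Z_\lambda/Z_H(\lambda)]$ is such a combination in which every $S$ contains the image of $\lambda$.
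\end{prop}
\begin{proof}
The second claim is the first one, applied to $Z_H(\lambda)$ and $V^\lambda$. For the first, we may assume $V^\sst\neq\varnothing$. Then no $\lambda$ with $\langle\chi,\lambda\rangle\neq0$ acts trivially on $V$. So $\dim V^\lambda<\dim V$ in each term of (\ref{kempf}), and we conclude by induction.
\end{proof}

\subsubsection{Reduction to Levi subgroups}

Let $G$ be semi-simple and simply connected, $\pi$ a group of pinned automorphisms, and $H=G\rtimes\pi$. Let $V=\bigoplus_{x\in X}V_x$ be a non-zero representation of $H$, where the $V_x$ are $G$-submodules permuted transitively by $\pi$. Let $V^\circ$ be the set of vectors at which some $G$-invariant of multidegree $(m,\ldots,m)$, with $m>0$, does not vanish. If $X$ is a point, $V^\circ$ is the complement of the null cone.

\begin{thm}\label{levi}
Assume that $L'\rtimes\pi'$ is Tate whenever $L'$ is the derived group of a standard Levi subgroup $L$, the subgroup $\pi'\subset\pi$ preserves $L$, and either $L\neq G$ or $\pi'$ is intransitive on $X$. Then
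$$[V^\circ/H]\equiv(q^{\dim V}-1)[BH]\mod\Lambda\,.$$
\end{thm}
\begin{proof}
Let $\tilde H=(G\times\Gm^X)\rtimes\pi$, where the torus scales the summands, and let $\chi$ be the product of the coordinates of $\Gm^X$. Then $V^\sst=V^\circ$. We push (\ref{kempf}) for $\tilde H$ forward to $B\pi$, multiply by $\tau_X$, and integrate. By Lemma~\ref{monomial}, this turns $[Z/\tilde H]$ into $[Z/H]$, for every $\tilde H$-variety $Z$.

Exactly one stratum has its cocharacter in the diagonal $\Gm\subset\Gm^X$, namely the origin. It contributes $[BH]$. By Proposition~\ref{recursion}, the other strata contribute combinations of terms $\int\tau_X[BZ_{\tilde H}(S)]$, where $S$ is not contained in the diagonal $\Gm$.

The centralizer of $S$ is that of a general cocharacter $(\lambda',a)$ of $S$. After conjugation, $\lambda'$ is dominant. Since $\pi$ preserves the dominant chamber, the centralizer is $(L\times\Gm^X)\rtimes\pi'$, where $L=Z_G(\lambda')$ and $\pi'$ is the stabilizer of $(\lambda',a)$. If $L=G$, then $\lambda'=0$ and $a$ is not diagonal, so $\pi'$ is intransitive.

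As $G$ is simply connected, the fundamental weights identify $L/L'$ with $\Gm^I$, where $I$ is the set of simple roots not belonging to $L$. By Lemma~\ref{monomial},
$$[BZ_{\tilde H}(S)]=\tau_{I\sqcup X}^{-1}\,[B(L'\rtimes\pi')]\quad\text{in }K(B\pi')\,.$$
So our term is a $\Lambda$-linear combination of classes $[B(L'\rtimes\pi'')]$ with $\pi''\subset\pi'$. These lie in $\Lambda$ by assumption.
\end{proof}

\begin{cor}\label{open}
Let $G$ be semi-simple and simply connected, with all proper Levi subgroups Tate. Let $V$ be a non-zero representation, and $v\in V$ a vector whose $G\times\Gm$-orbit is dense and whose stabilizer $G_v$ is connected and semi-simple. Let $\pi\subset\Out(G_v)$ be the image of the stabilizer of the line $kv$.

Then $G$ is Tate if and only if $G_v\rtimes\pi$ is Tate. In this case the null cone $\N$ of $V$ satisfies $[\N/G]\in\Lambda$.
\end{cor}
\begin{proof}
The stabilizer of $v$ in $G\times\Gm$ is isomorphic to the stabilizer $G_{kv}$ of the line, which is reductive. So the dense orbit is affine, and its complement is a hypersurface. Its equation $f$ is a homogeneous $G$-invariant. Every non-zero homogeneous invariant is nowhere zero on the dense orbit, and any two such invariants of positive degree have proportional powers. Hence the complement is $\N$.

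Moreover, $G_{kv}/G_v\subset\mu_{\deg f}$ is cyclic. By Lemma~\ref{cyclic},
$$[V^\circ/G]=(q-1)[BG_{kv}]=(q-1)[B(G_v\rtimes\pi)]\,.$$
Now apply Theorem~\ref{levi}.
\end{proof}

\section{Unitary groups}\label{secunitary}

Let $\theta(g)=(g^T)^{-1}$, and put
$$\tilde\Gamma_n=\GL_n\rtimes\langle\theta\rangle\,,\qquad\Gamma_n=\PGL_n\rtimes\langle\theta\rangle\,.$$
In this section, $N$ and $\kappa$ refer to the double covers pulled back from $B\langle\theta\rangle$. By Lemma~\ref{norm},
$$\gamma=N(q-1)/(q-1)$$
is a unit of $\Lambda[\kappa]$.

\subsection{Hermitian forms}

Form the group $R_n=(\GL_n\times\GL_n)\rtimes\Gamma_n$, in which $a\in\PGL_n$ conjugates the two factors by $a$ and $\theta(a)$, and $\theta$ exchanges them. The morphism $BR_n\to B\Gamma_n$ is the Weil restriction of $B(\GL_n\rtimes\PGL_n)\to B\PGL_n$.

The group $R_n$ acts on the space $M_n$ of matrices by
$$(g,h)\cdot s=gsh^T,\qquad a\cdot s=asa^{-1},\qquad\theta\cdot s=s^T\,.$$
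The orbits are given by the rank. The stabilizer of the identity matrix is $\GL_n\rtimes\Gamma_n$.

\begin{lem}\label{un}
The class $u_n=[B\tilde\Gamma_n]\in K(B\zz_2)$ lies in $\Lambda[\kappa]$.
\end{lem}
\begin{proof}
Let the subgroup $\GL_n\wr\zz_2\subset R_n$ act on $M_n$. The stabilizer of a diagonal idempotent of rank $r$ is a split extension of $(\GL_r\times\GL_{n-r}^2)\rtimes\zz_2$ by a unipotent group of dimension $2r(n-r)$. With $u_0=1$, we get
$$q^{n^2}N[B\GL_n]=\sum_{r=0}^nq^{-2r(n-r)}\,u_r\,N[B\GL_{n-r}]\,.$$
The claim follows by induction from Lemma~\ref{norm}.
\end{proof}

\begin{lem}\label{sun}
If $n$ is odd, then
$$[B(\SL_n\rtimes\Gamma_n)]=\gamma\,[B(\GL_n\rtimes\Gamma_n)]\quad\text{in }K(B\Gamma_n)\,.$$
In particular, $\SL_n\rtimes\pi$ is Tate for every $\pi\subset\Out(\SL_n)$.
\end{lem}
\begin{proof}
Let $R^1=(\SL_n\times\SL_n)\rtimes\Gamma_n$, and let $M_n^\times$ be the open orbit of $R_n$. Lemma~\ref{monomial}, applied to the two determinants, gives
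$$[M_n^\times/R^1]=N(q-1)\,[M_n^\times/R_n]=N(q-1)\,[B(\GL_n\rtimes\Gamma_n)]\,.$$
(Its proof is valid over $B\Gamma_n$.) On the other hand, $R^1\times\Gm$ is transitive on $M_n^\times$. As $n$ is odd, the stabilizer of the identity is the direct product of $\SL_n\rtimes\Gamma_n$ and the central subgroup $\{(\zeta,\zeta,\zeta^{-2})\mid\zeta\in\mu_n\}$. Therefore $[M_n^\times/R^1]=(q-1)[B(\SL_n\rtimes\Gamma_n)]$. This proves the formula.

Pulling back to $B\langle\theta\rangle$, we find $[B(\SL_n\rtimes\langle\theta\rangle)]=\gamma u_n$. Now use Lemmas~\ref{un} and~\ref{cyclic}.
\end{proof}

\subsection{Algebras of degree three}

From now on we write $\Gamma=\Gamma_3$ and $\tilde\Gamma=\tilde\Gamma_3$.

\subsubsection{The splitting idempotent}

Put $e=(q-1)[B\GL_3]\in K(B\PGL_3)$. If $Y\to B\PGL_3$ lifts to $B\GL_3$, the $\Gm$-gerbe $B\GL_3$ becomes trivial over $Y$, so $e$ pulls back to $1\in K(Y)$. In particular, $e^2=e$. Also $\bar e=e$, since $\theta$ lifts to $\GL_3$.

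Put $\varepsilon=N(e)\in K(B\Gamma)$. This is again an idempotent, and $\Tr(e)=\kappa\varepsilon$. It pulls back to $1$ on every stack over $B\Gamma$ whose double cover lifts to $B\GL_3$.

The Weil restriction of $B\GL_3$ is the classifying stack of
$$\{(a,b)\in\GL_3\times\GL_3\mid ab^T\text{ is scalar}\}\rtimes\zz_2\,.$$
The kernel of the character $ab^T$ of this group is $\tilde\Gamma$. Hence
\begin{equation}\label{eps}
[B\tilde\Gamma]=\gamma^{-1}\varepsilon\quad\text{in }K(B\Gamma)\,.
\end{equation}

\begin{prop}\label{su3}
The class $[B(\SL_3\rtimes\Gamma)]\in K(B\Gamma)$ is a $\Lambda[\kappa]$-linear combination of $1$ and $[B\tilde\Gamma]$.
\end{prop}
\begin{proof}
We begin with $y=[B(\GL_3\rtimes\PGL_3)]\in K(B\PGL_3)$. As $\GL_3\rtimes\GL_3\cong\GL_3\times\GL_3$, we have $ey=e\,[\GL_3]^{-1}$.

Let $\GL_3\rtimes\PGL_3$ act on $M_3$ by $(g,a)\cdot m=gama^{-1}$. The open orbit contributes $1$, and the origin contributes $y$. The stabilizer of a matrix of rank $1$ or $2$ maps into a maximal parabolic subgroup of $\PGL_3$, which lifts to $\GL_3$. So these two orbits are annihilated by $1-e$. We conclude that
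$$y=\frac{1-e}{q^9-1}+\frac{e}{[\GL_3]}\,.$$
By Lemma~\ref{norm}, $[BR_3]=N(y)$ lies in $\Lambda[\kappa,\varepsilon]$.

Next, consider $w=[B(\GL_3\rtimes\Gamma)]\in K(B\Gamma)$. As $\GL_3\rtimes\tilde\Gamma\cong\tilde\Gamma\times_{\zz_2}\tilde\Gamma$, formula (\ref{eps}) gives $\varepsilon w=\varepsilon u_3$.

To find $(1-\varepsilon)w$, we use the action of $R_3$ on $M_3$. Let $s$ have rank $1$ or $2$. Then either the image or the cokernel of $s$ is a line. If $(g,h,a)\in R_3^\circ$ fixes $s$, there is a unique lift $\tilde a\in\GL_3$ of $a$ for which $g\tilde a$ acts trivially on this line, and $(g,h,a)\mapsto\tilde a$ is a homomorphism. So the orbit of $s$ is annihilated by $1-\varepsilon$, and
$$(1-\varepsilon)\,w=(1-\varepsilon)(q^9-1)N(y)\,.$$
Thus $w\in\Lambda[\kappa,\varepsilon]$. Lemma~\ref{sun} and (\ref{eps}) finish the proof.
\end{proof}

\section{Spin groups}

We need the following representations. In each of them $G\times\Gm$ has a dense orbit, and $G_v$ is the stabilizer in $G$ of a vector in that orbit. See \cite{SK} and \cite{Ga}, and \cite[Table~1]{GG} for the spin representations.
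$$\begin{array}{c|ccccccc}
G&G_2&\Spin_7&\Spin_9&\Spin_{11}&\Spin_{14}&E_6&\Spin_n\\\hline
\dim V&7&8&16&32&64&27&n\\
G_v&\SL_3&G_2&\Spin_7&\SL_5&G_2\times G_2&F_4&\Spin_{n-1}
\end{array}$$

\begin{thm}\label{spin}
The groups $G_2$ and $\Spin_n$, for $3\leq n\leq14$, are Tate. So are $\SL_4\rtimes\zz_2$ and $\Spin_8\rtimes\zz_2$, where $\zz_2$ acts by a pinned outer involution.
\end{thm}
\begin{proof}
For $n\leq6$, the group $\Spin_n$ is special. The derived group of a proper Levi subgroup of $\Spin_n$ is a product of special linear groups and at most one $\Spin_m$, where $m<n$ and $m\equiv n\bmod2$. For $G_2$, only $\SL_2$ occurs. So the hypothesis of Corollary~\ref{open} is met at each of the following steps.

The groups $G_2$, $\Spin_7$, $\Spin_9$, $\Spin_{11}$ are Tate, in this order, by the first four columns of the table. For the first and fourth column we use Lemma~\ref{sun}. The stabilizers in the other two have no outer automorphisms.

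The last column now gives $\Spin_8$, $\Spin_{10}$, $\Spin_{12}$, in this order. The fifth column gives $\Spin_{14}$, because $G_2\times G_2$ and $G_2\wr\zz_2$ are Tate by Lemma~\ref{norm}.

Finally, we read the last column in the other direction. For $n=14$ it gives $\Spin_{13}$. For $n=7$ and $n=9$, the stabilizer of an anisotropic line acts on the orthogonal complement through the full orthogonal group, so $\pi=\zz_2$. This gives the two disconnected groups.
\end{proof}

\section{The groups $F_4$ and $E_6$}

\subsection{A toric calculation}

Let $T\subset\PGL_3$ and $\tilde T\subset\GL_3$ be the diagonal tori. Let $W=S_3\times\langle\theta\rangle$, regarded as a subgroup of both $\Gamma$ and $\tilde\Gamma$. Put $Q=T\rtimes W\subset\Gamma$. By conjugation and transposition, $Q$ acts on the space $Y$ of matrices $(m_{ij})\in M_3$ with zero diagonal. We set
\begin{gather*}
a=m_{12}m_{23}m_{31},\qquad b=m_{21}m_{32}m_{13},\\
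n_1=m_{23}m_{32},\qquad n_2=m_{31}m_{13},\qquad n_3=m_{12}m_{21},
\end{gather*}
and $Y^\reg=\{a\neq b\}$. Thus $Y^\reg=Y'\setminus Y_1$, where
$$Y'=\{(a,b)\neq(0,0)\}\,,\qquad Y_1=\{a=b\neq0\}\,.$$
The torus $T$ acts freely on $Y'$, and the quotients are
\begin{align*}
S'&=Y'/T=\{ab=n_1n_2n_3,\ (a,b)\neq(0,0)\}\subset\aaa^5\,,\\
S_1&=Y_1/T=\{a^2=n_1n_2n_3\neq0\}\subset\aaa^4\,.
\end{align*}
The group $W$ acts on both by permuting coordinates.

\begin{lem}\label{base}
The classes $[S'/W]$ and $[S_1/W]$ lie in $\A(W)$.
\end{lem}
\begin{proof}
The locus $ab=0$ in $S'$ is a union of coordinate tori. The locus $ab\neq0$ is the kernel of the invariant character $ab/(n_1n_2n_3)$ of $\Gm^5$. This character restricts to an isomorphism on the diagonal $\Gm$. So the product of the kernel with $\Gm$ is equivariantly isomorphic to $\Gm^5$. In the same way, $S_1\times\Gm\cong\Gm^4$. Now apply Lemma~\ref{monomial}.
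\end{proof}

\begin{prop}\label{toric}
We have $[Y^\reg/(\SL_3\rtimes Q)]\in\Lambda$, where $\SL_3$ acts trivially on $Y$.
\end{prop}
\begin{proof}
By Proposition~\ref{su3}, it suffices to show that
$$[Z/(T\rtimes W')]\in\Lambda\qquad\text{and}\qquad[Z/(\tilde T\rtimes W')]\in\Lambda\,,$$
for $Z=Y_1$ and $Z=Y'$, and all subgroups $W'\subset W$. The first claim follows from Lemma~\ref{base} and (\ref{intA}). By (\ref{eps}), the second follows in the same way whenever $Z/(T\rtimes W')\to B\Gamma$ lifts to $B\tilde\Gamma$, for then $\varepsilon$ pulls back to $1$. This covers two cases.

The first is $Z=Y_1$. Every point of $Y_1$ is $T$-conjugate to a symmetric matrix, uniquely up to the $2$-torsion subgroup $T[2]$. So the morphism to $B\Gamma$ factors through $B(T[2]\rtimes W)$. This group lifts to $\SO_3\times\langle\theta\rangle\subset\tilde\Gamma$.

The second is the case where $W'$ is a $2$-group. Its image in $S_3$ then fixes an index $i$. Normalizing the $i$-th diagonal entry to $1$ lifts $T\rtimes W'$ to $\tilde\Gamma$.

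There remains $Z=Y'$ with arbitrary $W'$. Let $\tilde\Gamma$ act on $k^3\oplus k^3$, with coordinates $x_i$, $y_i$, by $g\cdot(x,y)=(gx,\theta(g)y)$ and $\theta\cdot(x,y)=(y,x)$. The restriction to $\tilde T\rtimes W$ is monomial, and
$$(q^6-1)[Y'/(\tilde T\rtimes W')]=\sum_X[(Y'\times\Gm^X)/(\tilde T\rtimes W'_X)]\,,$$
where $X$ runs over the non-empty sets of coordinates modulo $W'$. If $W'_X$ is a $2$-group, the corresponding term lies in $\Lambda$, by Lemma~\ref{monomial} and the second case.

Otherwise $W'_X$ contains a $3$-cycle. Then $X$ consists of all $x_i$, of all $y_i$, or of all six coordinates, and $\tilde T$ acts freely on $\Gm^X$. The quotient $(Y'\times\Gm^X)/\tilde T$ is $Y'$ in the first two cases, with coordinates $m_{ij}x_j/x_i$ and $m_{ij}y_i/y_j$, respectively. In the third case it is $Y'\times\Gm^3$, with coordinates $y_im_{ij}x_j$ and $x_iy_i$. Each of these is a union of coordinate tori, and $W'_X$ permutes the coordinates. So these terms lie in $\Lambda$, too.
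\end{proof}

\subsection{Triality}

\subsubsection{The Albert algebra}

We recall some standard facts from \cite{SV} and \cite[Chapter~IX]{KMRT}. Let $\oo$ be the octonions, and $J$ the Jordan algebra of hermitian $3\times3$ matrices over $\oo$. Its automorphism group $F_4$ is transitive on primitive idempotents, with stabilizer $\Spin_9$, and on ordered frames, with stabilizer $\Spin_8$. The stabilizer of the diagonal subalgebra is
$$H=\Spin_8\rtimes S_3\,.$$

The group $H$ acts on the space $V=\oo^3$ of off-diagonal entries $(x_1,x_2,x_3)$. Let $n_i$ be the norm of $x_i$, and put
$$t=\tr(x_1x_2x_3)\,,\qquad\Delta=t^2-4n_1n_2n_3\,.$$
Then $\Spin_8$ is the group of triples of rotations of $\oo$ which preserve $t$. Its centre $\mu_2^2$ consists of the triples of signs with product $1$. It is transitive on pairs $(x_1,x_2)$ of elements of norm $1$, and the stabilizer of $(1,1)$ is $G_2$.

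The group $S_3$ permutes the $x_i$, and odd permutations also conjugate them. It commutes with $G_2$, which contains a principal $\mathfrak{sl}_2$-triple of $\Spin_8$. So $S_3$ preserves the pinning determined by this triple.

\subsubsection{The subalgebra $M_3$}

Choose a composition subalgebra $k\times k\subset\oo$. The hermitian matrices over it form a Jordan subalgebra $M_3\subset J$. Its pointwise stabilizer is $\SL_3\subset G_2$, and its off-diagonal part is $V^{\SL_3}=Y$. On $Y$, the two meanings of $n_i$ agree, $t=a+b$, and $\Delta=(a-b)^2$.

By the coordinatization theorem, we can identify $J$ with the first Tits construction $M_3^{\oplus3}$, with our subalgebra as first summand. The norm of $(A,B,C)$ is $\det A+\det B+\det C-\tr(ABC)$. For $g\in\PGL_3$ and $h\in\SL_3$, we have automorphisms sending $(A,B,C)$ to
$$(gAg^{-1},gBg^{-1},gCg^{-1}),\qquad(A^T,C^T,B^T),\qquad(A,Bh^{-1},hC)\,.$$
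They generate $\SL_3\rtimes\Gamma$. This is the full stabilizer of $M_3$, because $\Gamma$ is the automorphism group of the Jordan algebra $M_3$. Hence the stabilizer of $M_3$ in $H$ is $\SL_3\rtimes Q$.

\subsubsection{The semi-stable vectors}

\begin{lem}\label{regular}
The ring of $\Spin_8$-invariants of $V$ is $k[n_1,n_2,n_3,t]$. The map
$$H\times_{\SL_3\rtimes Q}Y^\reg\longrightarrow\{\Delta\neq0\}$$
is bijective.
\end{lem}
\begin{proof}
The morphism $\varphi=(n_1,n_2,n_3,t):V\to\aaa^4$ is surjective, already on $Y$. If $n_1n_2\Delta\neq0$, we can move $x_1$ and $x_2$ to prescribed scalars. Then $x_3$ has prescribed trace and norm, with non-zero discriminant, and $G_2$ is transitive on such elements. So the general fibre of $\varphi$ is a single orbit, and $\varphi$ is the quotient map \cite[Theorem~4.12]{PV}.

Let $v\in Y^\reg$. The Jordan algebra generated by $v$ and the diagonal contains $x_1$ and $\overline{x_2x_3}$ in the first off-diagonal position. These form a basis of $k\times k$, as their determinant is $\pm(a-b)$. By symmetry, the algebra is all of $M_3$. It follows that an element of $H$ which moves $v$ into $Y$ lies in $\SL_3\rtimes Q$. This proves injectivity. It also follows that the stabilizer of $v$ in $\Spin_8$ is $\SL_3$, so the orbit of $v$ has the maximal dimension $20$.

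By Luna's criterion \cite{Lu}, the orbit of a vector fixed by a reductive subgroup is closed if its orbit under the normalizer of that subgroup is closed. The fibre of $\varphi|_Y$ through $v$ consists of two closed $T$-orbits, so the criterion applies to $v$ and $\SL_3$. Any other orbit in the same fibre of $\varphi$ would contain the orbit of $v$ in its closure, which is impossible for dimension reasons. So every fibre with $\Delta\neq0$ is a single orbit, and it meets $Y^\reg$.
\end{proof}

\begin{lem}\label{singular}
Let $V_1=\{t^2=4n_1n_2n_3\neq0\}\subset V$. Then $[V_1/H]\in\Lambda$.
\end{lem}
\begin{proof}
Let $\N_7\subset\oo$ be the cone of elements of trace and norm zero. The formula
$$(c_1,c_2,c_3,\nu)\longmapsto\big(c_1(1+\nu),\,c_2(1+\nu),\,c_3(1+\nu)\big)$$
defines a morphism $\Gm^3\times\N_7\to V_1$. It is equivariant for the subgroup $H_1=G_2\times(\mu_2^2\rtimes S_3)$ of $H$, where odd permutations negate $\nu$. We claim that
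$$H\times_{H_1}(\Gm^3\times\N_7)\longrightarrow V_1$$
is bijective.

The equations $c_i^2=n_i$ and $2c_1c_2c_3=t$ determine $(c_i)$ up to the free action of $\mu_2^2$. After rescaling, we must therefore show that $\Spin_8\times_{G_2}\N_7$ maps bijectively to $\{n_1=n_2=n_3=1,\ t=2\}$. This would be clear for the map induced by $\nu\mapsto(1,1,1+3\nu)$. Put $u=1+\nu$. By the Moufang identity,
$$(x_1,x_2,x_3)\longmapsto(ux_1,\,x_2u,\,\bar ux_3\bar u)$$
is an element of $\Spin_8$. It depends $G_2$-equivariantly on $\nu$, and it sends $(1,1,1+3\nu)$ to $(u,u,u)$. This proves the claim.

Hence $[V_1/H]=[(S_1\times\N_7)/(G_2\times S_3)]$. The punctured cone is a $\Gm$-torsor over its projectivization, on which $S_3$ acts trivially. So this class is equal to $[S_1/S_3][\N_7/G_2]$. The first factor lies in $\Lambda$ by Lemma~\ref{base}, and the second by Corollary~\ref{open}.
\end{proof}

\begin{prop}\label{triality}
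The group $H=\Spin_8\rtimes S_3$ is Tate.
\end{prop}
\begin{proof}
We apply Theorem~\ref{levi} to $V=\oo^3$. By Lemma~\ref{regular}, $V^\circ$ is the locus where $t\neq0$ or $n_1n_2n_3\neq0$. It is the disjoint union of $\{\Delta\neq0\}$ and $V_1$. So $[V^\circ/H]\in\Lambda$, by Proposition~\ref{toric} and Lemmas~\ref{regular} and~\ref{singular}.

It remains to check the hypothesis of Theorem~\ref{levi}. If $L=\Spin_8$, then $|\pi'|\leq2$, and Theorem~\ref{spin} applies. If $L$ is proper and contains the central node, then $L'\rtimes\pi'$ is one of
$$\SL_2\times\pi',\qquad\SL_3\times\pi',\qquad\SL_4,\qquad\SL_4\rtimes\zz_2\,,$$
all of which are Tate. Otherwise $L'=\SL_2^X$, for a set $X$ of outer nodes. The orbits on $(k^2)^X$ give
$$(q^{2|X|}-1)[B(\SL_2^X\rtimes\pi')]=\sum_{X'\neq\varnothing}q^{-|X'|}[B(\SL_2^{X\setminus X'}\rtimes\pi'_{X'})]\,,$$
with $X'\subset X$ taken modulo $\pi'$. These groups are therefore Tate by induction on $|X|$, starting from (\ref{intA}).
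\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

\begin{thm}\label{f4}
The groups $F_4$ and $E_6$ are Tate.
\end{thm}
\begin{proof}
The proper Levi subgroups of both groups are Tate, by Theorem~\ref{spin}. By Corollary~\ref{open} and the $27$-dimensional representation, it suffices to treat $F_4$.

Let $F_4$ act on the elements of trace zero in $J$. The null cone consists of the nilpotent elements. By Theorem~\ref{levi}, we have to show that the remaining elements contribute a class in $\Lambda$.

An element with three distinct eigenvalues determines an unordered frame. So the quotient stack of these elements has the class of $\mathfrak a^\reg/H$, where $\mathfrak a$ is the reflection representation of $S_3$. Removing the origin and the three mirrors from $\mathfrak a$ gives
$$[\mathfrak a^\reg/H]=(q^2-1)[BH]-(q-1)[B(\Spin_8\rtimes\zz_2)]\,.$$
This lies in $\Lambda$, by Proposition~\ref{triality} and Theorem~\ref{spin}.

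An element with eigenvalues $(c,c,-2c)$, where $c\neq0$, can be written uniquely as $-2cp+c(1-p)+\nu$. Here $p$ is a primitive idempotent, and $\nu$ is a nilpotent element annihilated by $p$. For fixed $p$, these $\nu$ form the null cone $\N_9$ of the vector representation of $\Spin_9$. So these elements contribute $(q-1)[\N_9/\Spin_9]$, which lies in $\Lambda$ by Corollary~\ref{open}.
\end{proof}

Theorem~\ref{thmA} follows from Theorems~\ref{spin} and~\ref{f4}, and Lemma~\ref{count}.

\begin{rmk}
Corollary~\ref{open} now applies to the $56$-dimensional representation of $E_7$. It shows that the class formula for the simply connected group $E_7$ holds if and only if $E_6\rtimes\zz_2$ is Tate. Similarly, the formulas for $\Spin_{15}$ and $\Spin_{16}$ are equivalent. We have not been able to decide either question.
\end{rmk}

\section{Inertia and central quotients}

Fix $r\geq1$. For a non-empty tuple $\mathbf n=(n_1,\ldots,n_s)$ of positive integers, put
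$$G(\mathbf n)=(\GL_{n_1}\times\cdots\times\GL_{n_s})/\mu_r\,,$$
with $\mu_r$ embedded diagonally. Zero entries in a tuple are to be omitted. Let $\mathcal M_d\subset K$ be the $\Lambda$-span of the classes $[BG(c)]$, for the divisors $c$ of $d$.

\subsubsection{The Euclidean algorithm}

\begin{lem}\label{euclid}
We have $[BG(\mathbf n)]\in\mathcal M_{\gcd(\mathbf n)}$. More generally, if $G(j,\mathbf n)$ acts on $\GL_j$ by conjugation through its first factor, then
$$[\GL_j/G(j,\mathbf n)]\in\mathcal M_{\gcd(j,\mathbf n)}\,.$$
\end{lem}
\begin{proof}
We prove the first claim by induction on the sum of the entries. There is nothing to prove for a single entry, so write $\mathbf n=(a,b,\mathbf m)$. The orbits of $G(\mathbf n)$ on $\operatorname{Hom}(k^a,k^b)$ are given by the rank $i$. The stabilizers have Levi subgroups $G(i,a-i,b-i,\mathbf m)$. By (F2), $(q^{ab}-1)[BG(\mathbf n)]$ is a $\Lambda$-linear combination of the classes of their classifying stacks, for $i\geq1$. Each of these tuples has a smaller sum, and its greatest common divisor divides $\gcd(\mathbf n)$.

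We prove the second claim by induction on $j$. The case $j=0$ is the first claim. Stratify $M_j$ by the dimension $i$ of the invertible part in the Fitting decomposition, and by the Jordan type of the nilpotent part. Suppose that the latter has $m_l$ blocks of size $l$. By (F2) and (F4), the stratum contributes a power of $q$ times
$$[\GL_i/G(i,m_1,m_2,\ldots,\mathbf n)]\,.$$
As $j=i+\sum lm_l$, the greatest common divisor of this tuple divides $\gcd(j,\mathbf n)$. The contributions add up to $q^{j^2}[BG(j,\mathbf n)]$, and we solve for the one with $i=j$.
\end{proof}

\subsubsection{The inertia stack}

\begin{lem}\label{burnside}
Let $n\geq1$, and let $d$ be the largest divisor of $n$ all of whose prime factors divide $r$. Then
$$[BG(n)]=[\GL_d/G(d,n)]\,.$$
\end{lem}
\begin{proof}
The morphism $BG(d,n)\to BG(n)$ is a gerbe, and $\GL_d/G(d,n)$ is its relative inertia stack.

We first show that the gerbe is neutral at every point with values in a field $F$. A $G(n)$-torsor over $F$ has a class $\alpha\in H^2(F,\mu_r)\subset\operatorname{Br}(F)$, and the classes which occur are those whose index divides $n$. Index and exponent of a Brauer class have the same prime factors. So the index of $\alpha$ divides $d$, and $\alpha$ is also the class of a $G(d)$-torsor. Now $G(d,n)$ is a central extension of $G(d)\times G(n)$ by $\mu_r$, and the obstruction to lifting a pair of torsors is the difference of their classes. Hence our torsor lifts.

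Embed $G(n)$ in some $\GL_m$, and pull everything back along the $\GL_m$-torsor $X=\GL_m/G(n)\to BG(n)$. By (F1), it suffices to show that the inertia stack $I$ of the resulting gerbe over the variety $X$ has class $[X]$. By noetherian induction, $X$ is stratified by varieties $U$ over which the gerbe has a section. Over $U$, the gerbe is the classifying stack of the unit group $D^\times$ of an Azumaya algebra $D$, and $I_U$ is the quotient of $D^\times$ by conjugation.

Torsors under the unit group of a finite-dimensional algebra over a field are trivial. So a $D^\times$-torsor over a $U$-scheme $Z$ has class $[D^\times][Z]$ in $K(U)$. By (F1), the same holds if $Z$ is a quotient stack. The torsor $U\to BD^\times$ shows that $[D^\times]$ is invertible in $K(U)$. The torsor $D^\times\to I_U$ then shows that $[I_U]=1$ in $K(U)$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thmB}}

Lemmas~\ref{burnside} and~\ref{euclid} give
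\begin{equation}\label{red}
[BG(n)]\in\mathcal M_d
\end{equation}
for every $n\geq1$, with $d$ as in Lemma~\ref{burnside}. The derived group of $G(c)$ is $\SL_c/\mu_{\gcd(c,r)}$. Together with Lemma~\ref{count}, this proves the first statement.

For $r=3$ and $9\nmid n$, the only non-trivial group needed is $\PGL_3$, which is Tate by \cite{Be}. For $r=2$ and $8\nmid n$, we need $\SL_2/\mu_2=\SO_3$ and $\SL_4/\mu_2=\SO_6$, which are Tate by \cite{TV}.

Finally, let $r=2$, and let $n$ be even and not divisible by $8$. The group $G(n)$ acts on $\bigwedge^2k^n$. The semi-stable locus for the determinant is the complement of the Pfaffian hypersurface. It is a single orbit, with stabilizer $\PSp_n$. The centralizers of tori in $G(n)$ are the groups $G(\mathbf n)$ for which the entries of $\mathbf n$ add up to $n$. By Proposition~\ref{recursion} and Lemma~\ref{euclid}, we obtain $[B\PSp_n]\in\mathcal M_n$. No divisor of $n$ is divisible by $8$, so $\mathcal M_n\subset\mathcal M_4\subset\Lambda$ by (\ref{red}). Lemma~\ref{count} completes the proof. \qed

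\end{document}
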